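\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\pfstep}[1]{\smallskip\textit{#1}.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SJ}{\mathcal{J}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\VJ}{\widehat{J}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
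\let\epsilon\varepsilon

\begin{document}

\title[Jiggling in every order]{Jiggling in every order: an h-principle with normal crossing singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fokma, del Pino and Toussaint proved that every section of a bundle can be jiggled into a piecewise smooth solution of a given open and fiberwise dense relation of first order. We prove this for relations of every order. Moreover, the singularities we create are normal crossings, and no shorter list of normal crossings suffices. For semialgebraic relations we characterize exactly when jiggling is possible.

We also weaken fiberwise density to a form of ampleness, and show that ampleness in the sense of Gromov is not enough. The existence results are relative and parametric, so they give h-principles without homotopical assumptions.
\end{abstract}

\maketitle
\tableofcontents

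\section{Introduction}

Thurston's jiggling lemma \cite{Th} (see also \cite{Fo}) puts a triangulation in general position with respect to a distribution, by subdividing it and moving its vertices. Fokma, del Pino and Toussaint turned this into a statement about differential relations:

\begin{theorem*}[\cite{FPT}]
Let $\SR\subset J^1(E)$ be open, and dense in each fiber of $J^1(E)\to E$. Any section of $E$ that is smooth on the simplices of a triangulation is $C^1$-close to a solution of $\SR$ that is smooth on the simplices of a subdivision. This holds relative to a subcomplex near which the section already solves $\SR$.
\end{theorem*}

They deduce that piecewise smooth solutions have the weak homotopy type of the space of all sections. They then ask whether the same is true in higher order, whether density can be replaced by some kind of ampleness, and whether the singularities can be taken to be arboreal, or even to come from a finite list. This paper addresses these questions.

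\subsection{Jiggling sections in every order}

Throughout, $M$ is an $m$-manifold without boundary, possibly open, $E\to M$ is a fiber bundle with $n$-dimensional fiber, and $m,n,r\geq1$. We fix metrics on the jet spaces. A \textbf{fiber} of $J^r(E)$ always means a fiber of the affine bundle $\pi:J^r(E)\to J^{r-1}(E)$.

\begin{definition}\label{def:PS}
A section $s$ of class $C^{r-1}$ is \textbf{piecewise smooth} if there are a locally finite closed cover $\{C_\alpha\}$ of $M$ and smooth sections $s_\alpha$, defined near $C_\alpha$, with $s=s_\alpha$ on $C_\alpha$. We write $J(s)\subset J^r(E)$ for the closure of the set of $r$-jets of $s$ at the points near which it is smooth, and $J_x(s)$ for its part over $x$. The section is a \textbf{solution} of $\SR\subset J^r(E)$ over $A\subset M$ if $J_x(s)\subset\SR$ for all $x\in A$.

We call $s$ \textbf{ridged} if every point is the center of a chart in which $s$ is smooth on each closed orthant $\{\pm x_1\geq0,\dots,\pm x_k\geq0\}$, for some $k\le m$. The least possible $k$ is the \textbf{depth} of the point.
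\end{definition}

A $C^{r-1}$ section that is smooth on the simplices of a triangulation is piecewise smooth. For such sections and $r=1$, our notion of solution is that of \cite{FPT}. We write $d_{C^r}(s,s')<\epsilon$ if $d(j^rs(x),j^rs'(x))<\epsilon(x)$ whenever both sections are smooth near $x$.

\begin{definition}
A relation $\SR\subset J^r(E)$ is \textbf{fiberwise dense in} an open set $U\subset J^r(E)$ if $\SR\cap U\cap P$ is dense in $U\cap P$ for every fiber $P$. If $U=J^r(E)$ we simply call it fiberwise dense.
\end{definition}

Every continuous section has a \textbf{vector bundle neighborhood}: an open set $V\subset E$ that contains its image and is a vector bundle over $M$. It is obtained from the fiberwise exponential map along a nearby smooth section. With $t_+=\max(t,0)$, our main theorem reads:

\begin{theorem}\label{th:main}
Let $\SR\subset J^r(E)$ be open. Suppose we are given
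\begin{itemize}
\item a piecewise smooth section $s$ such that $\SR$ is fiberwise dense in an open set $U\supset J(s)$,
\item a vector bundle neighborhood $V$ of $s$ and a continuous function $\epsilon:M\to\R_+$, and
\item a closed set $Q\subset M$ over which $s$ is a solution.
\end{itemize}
Then $\SR$ has a piecewise smooth solution $s'$ with $d_{C^r}(s,s')<\epsilon$ and $s'=s$ near $Q$, of the form
\begin{equation}\label{eq:form}
s'=s+u_0+\sum_i (f_i)_+^r\,a_i .
\end{equation}
Here $u_0$ is a smooth section of $V$, the $f_i$ are smooth functions, the sets $\{f_i\geq0\}$ are compact and locally finite, and $a_i$ is a nowhere vanishing smooth section of $V$ near $\{f_i\geq0\}$. The \textbf{walls} $\{f_i=0\}$ are regular level sets in general position. In addition, we can arrange the following.
\begin{enumerate}[label=(\alph*)]
\item If $s$ is ridged, so is $s'$.
\item If $s$ is smooth on the simplices of a smooth triangulation $T$, then $s'$ is smooth on the simplices of a smooth triangulation $T'$. The latter arises from a subdivision of $T$ by an arbitrarily $C^1$-small perturbation preserving each simplex of $T$.
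\item Suppose $s$ is smooth, and that $n\geq m$, or $n=1$, or $V$ is trivial. Then in suitable fibered coordinates each germ of $s'$ is one of the finitely many models
\[ x\mapsto \sum_{i=1}^k\pm(x_i)_+^r\,e_{j(i)},\qquad 0\le k\le m,\quad 1\le j(i)\le n.\]
\end{enumerate}
\end{theorem}

If $s$ is smooth, the singular set of $s'$ is thus a normal crossing hypersurface. It has $m+1$ local models, which are the simplest of the arboreal hypersurfaces of \cite{Na}. This is new already for $r=1$. When $1<n<m$ and $V$ is non-trivial, the directions of the $a_i$ at a crossing may have moduli, and we do not obtain a finite list for the germs of $s'$ itself.

Besides \cite{FPT}, the closest earlier result is the ridgification theorem of \'Alvarez-Gavela, Eliashberg and Nadler \cite{AGEN}. It treats one relation of second order, transversality of a Lagrangian to a Lagrangian distribution. Formula \eqref{eq:form} is modelled on their earthquake isotopies.

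The proof has two steps. First we add corrugations whose $r$th derivatives stay close to a finite set. We switch them off by shrinking the width of their layers to zero, because lowering their amplitude would drag the jet out of $\SR$. This gives a solution whose walls merge tangentially. Moving these walls into general position creates new chambers, and the jets there need not lie in $\SR$. However, these \emph{virtual} jets can be listed in advance, and they sit over a set of lower dimension. The second step corrects them by induction on the dimension.

Corrugations in principal directions come from Gromov's convex integration \cite{Gr}, and the use of sawteeth goes back to Thom (see \cite{La}). We organize them by colors, as is done in \cite{FPT} following Donaldson \cite{Do}. Laminates in the theory of differential inclusions \cite{MS} are related, but there one allows countably many pieces, accumulating on a null set.

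\subsection{Jiggling under ampleness}

The fiber through a jet with value $y\in E_x$ is an affine space over $\Sym^rT_x^*M\otimes T_yE_x$. A \textbf{principal subspace} with direction $\tau\in T^*_xM\setminus0$ is an affine subspace parallel to $\tau^r\otimes T_yE_x$. A relation is \textbf{ample} \cite{Gr} if, for each principal subspace $P$, every component of $\SR\cap P$ has convex hull $P$. Our variant has no connectedness requirement, but it concerns several jets at once.

\begin{definition}\label{def:ample}
A \textbf{scheme} is a finite list $\bS=(S_1,\dots,S_p)$ of finite sets $S_l\subset\tau_l^r\otimes T_yE_x$, each containing $0$ in its convex hull. We set
\[ [\bS]=S_1+\dots+S_p,\qquad [\bS]_0=(S_1\cup\{0\})+\dots+(S_p\cup\{0\}).\]
The scheme \textbf{resolves} a finite subset $\Phi$ of a fiber if
\[ \Phi+[\bS]\subset\SR\qquad\text{and}\qquad(\Phi\cap\SR)+[\bS]_0\subset\SR.\]
We call $\SR$ \textbf{jointly ample} if each finite subset of each fiber is resolved by some scheme.
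\end{definition}

Open and fiberwise dense relations are jointly ample. So are the relations $\{|P|>c\}$, where $P$ is a non-constant polynomial on each fiber (Lemmas \ref{lem:dense} and \ref{lem:criterion}).

\begin{theorem}\label{th:ample}
Let $\SR\subset J^r(E)$ be open and jointly ample. Let $s$ be a piecewise smooth section that is a solution over a closed set $Q$, and let $\epsilon:M\to\R_+$ be continuous. Then there is a piecewise smooth solution $s'$ with $d_{C^{r-1}}(s,s')<\epsilon$ and $s'=s$ near $Q$.

If $r=1$ and $s$ is smooth on the simplices of a smooth triangulation, then $s'$ can be taken smooth on the simplices of a subdivision.
\end{theorem}

We do not claim that these solutions are ridged. For $r\geq2$ their pieces may have cusps.

\subsection{The h-principle}

Let $\Gamma^0(E)$ be the space of continuous sections, with the compact-open topology. In Section \ref{sec:whe} we define semi-simplicial sets $\Sol^{\rm rid}_\bullet(\SR)\subset\Sol^{\rm ps}_\bullet(\SR)$. Their $k$-simplices are the ridged, respectively piecewise smooth, solutions over $M\times\Delta^k$ that are collared along the faces.

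\begin{theorem}\label{th:whe}
Let $\SR\subset J^r(E)$ be open. If $\SR$ is fiberwise dense, then $\Sol^{\rm rid}_\bullet(\SR)\hookrightarrow\Sing(\Gamma^0(E))$ is a weak homotopy equivalence. If $\SR$ is jointly ample, then so is $\Sol^{\rm ps}_\bullet(\SR)\hookrightarrow\Sing(\Gamma^0(E))$.
\end{theorem}

\subsection{Sharpness}

In Theorem \ref{th:main} one cannot avoid crossings of the greatest depth. For semialgebraic relations its hypothesis is necessary, up to a preliminary smooth perturbation. Theorems \ref{th:ample} and \ref{th:whe} fail for ample relations.

\begin{theorem}\label{th:sharp}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For all $m$ and $r$ there are an open, fiberwise dense $\SR\subset J^r(\R^m,\R)$ and a smooth function $s$ such that every ridged solution sufficiently $C^r$-close to $s$ has a point of depth $m$.
\item For an open semialgebraic $\SR\subset J^r(\R^m,\R^n)$ the following are equivalent:
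\begin{enumerate}[label=(\roman*)]
\item for every smooth $s$ and every $\epsilon$ there is a piecewise smooth solution $s'$ with $d_{C^r}(s,s')<\epsilon$;
\item the same holds with $s'$ ridged;
\item the smooth maps $s$ such that $\SR$ is fiberwise dense in a neighborhood of $J(s)$ are dense in the strong $C^r$-topology.
\end{enumerate}
\item There is an open and ample first order relation over $S^2\times S^1$ that meets each fiber in a non-empty connected set and has no piecewise smooth solution.
\end{enumerate}
\end{theorem}

\subsection{Applications}

Theorem \ref{th:main} produces ridgy Lagrangians transverse to a distribution, as in \cite{AGEN}, whose tangent planes are moreover close to the original ones (Corollary \ref{cor:lag}). We also confirm the rigidity of piecewise smooth positive contact forms in dimension $3$ that was conjectured in \cite{FPT} (Proposition \ref{prop:contact}).

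\subsection{Outline of the paper}

Section \ref{sec:prelim} introduces multijets and virtual jets, and Section \ref{sec:corr} constructs the corrugations. Theorems \ref{th:main} and \ref{th:ample} are proved in Section \ref{sec:jiggling}, Theorem \ref{th:whe} in Section \ref{sec:whe}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}. Section \ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:prelim}

Let $V\to M$ be a vector bundle, and fix a norm on the vector bundle $J^r(V)\to M$. For $A,B\subset J^r(V)$ we write $A_x$ for the part of $A$ over $x$, $A|_K$ for the part over $K\subset M$, and $A+B=\bigcup_x(A_x+B_x)$. On $J^r(\R^m,\R^n)$ we use the Euclidean metric given by the point and the partial derivatives. We identify
\[F=\Sym^r(\R^m)^*\otimes\R^n\]
with the space of $r$-jets at any given point whose $(r-1)$-jet vanishes. So $F$ acts on $J^r(\R^m,\R^n)$ by translating the fibers.

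\subsection{Multijets}

\begin{definition}
A \textbf{multijet} is a set $\SJ\subset J^r(V)$ such that $\SJ|_K$ is compact for each compact $K$, and each $\SJ_x$ is a finite subset of a single fiber.
\end{definition}

Sums of multijets are multijets. Compactness gives the following fact, which we use repeatedly:
\begin{equation}\label{eq:usc}
\text{if $\Omega$ is open and $\SJ_x\subset\Omega$, then $\SJ_y\subset\Omega$ for all $y$ near $x$.}
\end{equation}

Let $s$ be piecewise smooth. The interiors of the $C_\alpha$ have dense union, so we may and do replace each $C_\alpha$ by the closure of its interior. By continuity, $j^{r-1}s=j^{r-1}s_\alpha$ on $C_\alpha$ and
\[J(s)=\bigcup_\alpha j^rs_\alpha(C_\alpha).\]
Hence $J(s)$ is a multijet. In particular, the set over which $s$ solves an open relation is open. Note also that $J(s)$ is the closure of the jets over any dense set of points near which $s$ is smooth.

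\subsection{Ridge sums}

\begin{definition}
A \textbf{ridge sum} supported in an open set $O\subset M$ is a finite expression
\[u=u_0+\sum_{i=1}^N(f_i)_+^r\,a_i.\]
Here $u_0$ is a smooth section, $f_i$ is a smooth function, and $a_i$ is a smooth section defined near $\{f_i\geq0\}$. We require that, outside a compact subset of $O$, the section $u_0$ vanishes and each $f_i$ is a negative constant.
\end{definition}

The expression is part of the data, and no transversality is assumed. For $I\subset\{1,\dots,N\}$ put
\[u_I=u_0+\sum_{i\in I}f_i^ra_i,\qquad C_I=\{f_i\geq0\text{ for }i\in I,\ f_i\leq0\text{ for }i\notin I\}.\]
Then $u$ is of class $C^{r-1}$ and equals $u_I$ on $C_I$, so it is piecewise smooth.

\begin{definition}
The set of \textbf{virtual jets} of $u$ is $\VJ(u)=\bigcup_Ij^ru_I(C_I)$. We call $u$ \textbf{regular} at $x$ if it is smooth near $x$ and $\VJ_x(u)=\{j^ru(x)\}$.
\end{definition}

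Sets $C_I$ with empty interior contribute to $\VJ(u)$, which can therefore be larger than $J(u)$. The function $f_i^r$ has vanishing $(r-1)$-jet along $\{f_i=0\}$, so $\VJ(u)$ is a multijet. The definitions give
\begin{equation}\label{eq:sum}
J(u)\subset\VJ(u),\qquad\VJ(u+u')=\VJ(u)+\VJ(u'),\qquad J(s+u)\subset J(s)+\VJ(u).
\end{equation}
Unlike $J(u)$, the set $\VJ(u)$ controls what happens when the walls move.

\begin{lemma}\label{lem:stable}
Suppose $\VJ(u)$ lies in an open set $\Omega$. This remains true after subtracting sufficiently small constants from the $f_i$ and making sufficiently $C^r$-small changes to the $a_i$.
\end{lemma}
\begin{proof}
Nothing changes outside a fixed compact set. Inside it, each new $C_I$ lies in any prescribed neighborhood of the old one, and each new $u_I$ is $C^r$-close to the old one.
\end{proof}

A ridge sum with values in $\R^n$ is \textbf{elementary} if each $a_i$ has the form $\pm b_ie_{j(i)}$, where $b_i\geq0$ is a function and $e_{j(i)}$ is a coordinate vector.

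\section{Corrugations}\label{sec:corr}

In this section $\SR\subset J^r(\R^m,\R^n)$ is open, and schemes consist of subsets of $F$. Recall that the powers $\tau^r$ of linear forms span $\Sym^r(\R^m)^*$.

\subsection{Finding schemes}

A scheme is \textbf{elementary} if each $S_l$ is a pair $\{\pm v_l\}$, with $v_l$ a non-zero multiple of some $\tau_l^r\otimes e_{j(l)}$. Its \textbf{size} is $\sum_l|v_l|$.

\begin{lemma}\label{lem:dense}
Let $\SR$ be fiberwise dense in $U$. Then every finite subset $\Phi\subset U$ of a fiber is resolved by elementary schemes of arbitrarily small size.
\end{lemma}
\begin{proof}
Choose a basis $b_1,\dots,b_p$ of $F$ consisting of vectors $\tau^r\otimes e_j$. For each $\sigma\in\Phi$ and each choice of signs, $c\mapsto\sigma+\sum\pm c_lb_l$ is an affine isomorphism from $\R^p$ to the fiber. The preimage of $\SR$ is open, and dense near $0$. Take a small $c$ in all these preimages, with all $c_l\neq0$, and let $v_l=c_lb_l$. Then $\Phi+[\bS]\subset\SR$. Since $\SR$ is open and $c$ is small, also $(\Phi\cap\SR)+[\bS]_0\subset\SR$.
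\end{proof}

The next lemma is not needed for the main theorems. It relates Definition \ref{def:ample} to the usual convex hull condition and supplies examples.

\begin{lemma}\label{lem:criterion}
Suppose $\SR$ meets every fiber and has the following property. If $\sigma_1,\dots,\sigma_q$ lie in one fiber, and the principal subspaces through them with a common direction $\tau$ all meet $\SR$, then $0$ is in the convex hull of
\[\{a\in\R^n\mid\sigma_j+\tau^r\otimes a\in\SR\text{ for all }j\}.\]
Then $\SR$ is jointly ample. This applies to $\SR=\{|P|>c\circ\pi\}$, where $P$ and $c$ are continuous, and $P$ is a non-constant (possibly vector valued) polynomial on each fiber.
\end{lemma}
\begin{proof}
Choose $\tau_1,\dots,\tau_p$ whose $r$th powers span. For each $\sigma\in\Phi$ choose $v_l^\sigma\in\tau_l^r\otimes\R^n$ with $\sigma+\sum_lv_l^\sigma\in\SR$. We construct $S_l\subset\tau_l^r\otimes\R^n$ inductively, so that $\SR$ contains the sets
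\[\sigma+S_1+\dots+S_l+\sum_{j>l}v_j^\sigma\quad(\sigma\in\Phi)\qquad\text{and}\qquad\Psi_l=(\Phi\cap\SR)+\sum_{j\leq l}(S_j\cup\{0\}).\]
This holds for $l=0$. To find $S_l$, apply the hypothesis, with direction $\tau_l$, to all the jets in $\Psi_{l-1}$ and in the sets $\sigma+S_1+\dots+S_{l-1}+\sum_{j>l}v_j^\sigma$. Their principal subspaces meet $\SR$ by the previous step. The resulting scheme resolves $\Phi$.

For the last claim, consider the polynomials $a\mapsto|P(\sigma_j+\tau^r\otimes a)|^2$. If one of them is constant, its principal subspace lies entirely in $\SR$. The others tend to infinity along both ends of a generic line through $0$.
\end{proof}

\subsection{Realizing schemes}

\begin{lemma}\label{lem:corr}
Consider a scheme $\bS$, a compact subset $C$ of a bounded open set $B\subset\R^m$, a finite family $\SY$ of submanifolds of $\R^m$, and $\delta>0$. There is a ridge sum $u$ supported in $B$, regular off a compact set $W\subset B$, such that:
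\begin{enumerate}[label=(\roman*)]
\item $W$ lies in a finite union of hypersurfaces, each transverse to all members of $\SY$.
\item For $x\notin W$ the jet $j^ru(x)$ is $\delta$-close to an element of $[\bS]_0$. If moreover $x\in C$, it is $\delta$-close to an element of $[\bS]$.
\item If $\bS$ is elementary of size $\rho$, then $u$ is elementary and its virtual jets have norm at most $5\rho+\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By taking sums, it suffices to treat a scheme with a single set $S$. Choose elements $\tau^r\otimes y_1,\dots,\tau^r\otimes y_q$ of $S$ and weights $\lambda_j>0$ with $\sum\lambda_j=1$ and $\sum\lambda_jy_j=0$.

\pfstep{The profile} Put $y_0=y_{q+1}=0$. For $0\leq j\leq q$ put $\theta_j=\lambda_1+\dots+\lambda_j$ and $d_j=y_{j+1}-y_j$. Then
\begin{equation}\label{eq:moments}
\sum_jd_j=0,\qquad\sum_j\theta_jd_j=-\sum_j\lambda_jy_j=0.
\end{equation}
Let $\beta$ be a $1$-periodic $C^{r-1}$ function with $\beta^{(r)}(t)=\frac12-t$ on $(0,1)$. It is obtained by taking a primitive of mean zero $r$ times. Define
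\[\gamma(t,w)=\sum_{j=0}^q\beta(t-\theta_jw)\,d_j,\qquad t\in\R,\ w\in[0,1].\]
Then $\gamma(t,0)=0$. For $t\in[0,1)$ with $t-\theta_jw\notin\Z$, the value of $\beta^{(r)}(t-\theta_jw)$ is $\frac12-t+\theta_jw$ if $t>\theta_jw$, and one less if $t<\theta_jw$. So, when no $t-\theta_jw$ is an integer, \eqref{eq:moments} gives
\begin{equation}\label{eq:profile}
\partial_t^r\gamma(t,w)=-\sum_{j:\,\theta_jw>t}d_j=\begin{cases}y_i&\text{if }\theta_{i-1}w<t<\theta_iw,\\0&\text{if }w<t<1.\end{cases}
\end{equation}

\pfstep{The corrugation} Choose smooth functions $w,\chi,\chi':\R^m\to[0,1]$ with compact support in $B$, such that $w=1$ near $C$, $\chi=1$ near $\supp w$, and $\chi'=1$ near $\supp\chi$. For small $h>0$ and $c\in[0,1]$ let
\[u(x)=h^r\gamma\Big(\frac{\tau(x)+c}{h},w(x)\Big)=\chi\, h^r\sum_j\beta(\psi_j)\,d_j,\qquad\psi_j=\frac{\tau+c}{h}-\theta_jw.\]
Take an integer $N$ with $|\psi_j|<N$ on $B$ for all $j$. Since $\beta^{(r)}$ jumps by $1$ at each integer, $\beta(t)-\sum_{|\nu|\leq N}(t-\nu)_+^r/r!$ is a polynomial on $(-N,N)$. This exhibits $u$ as a ridge sum supported in $B$, with
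\[f_{j\nu}=\chi'\,h(\psi_j-\nu)-(1-\chi'),\qquad a_{j\nu}=\chi\,d_j/r!.\]
Let $W$ be the set of points of $\supp\chi$ at which some $\psi_j$ is an integer. No $f_{j\nu}$ vanishes on $\supp\chi\setminus W$, and all the $u_I$ vanish off $\supp\chi$. So $u$ is regular off $W$.

\pfstep{The estimates} We have $d\psi_j=\tau/h+O(1)$, and the higher derivatives of $\psi_j$ are $O(1)$. Hence, off $W$ and uniformly in $c$, the derivatives of $u$ of order less than $r$ are $O(h)$, and
\[D^ru=\tau^r\otimes\partial_t^r\gamma+O(h).\]
Together with \eqref{eq:profile}, this proves (ii) for small $h$.

In the elementary case we take $(y_1,y_2)=(y,-y)$, so that $(d_0,d_1,d_2)=(y,-2y,y)$ and $u$ is elementary. At a point $x\in\supp\chi$, at most one $f_{j\nu}$ vanishes for each $j$. If it does, the $r$-jet of $f_{j\nu}^ra_{j\nu}$ at $x$ is $\chi\,\tau^r\otimes d_j+O(h)$. So any two virtual jets at $x$ differ by at most $4\rho+O(h)$. By (ii), those in $J_x(u)$ have norm at most $\rho+O(h)$. This proves (iii) for small $h$.

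Finally, fix $h$ small enough for the above and such that no $\tau-h\theta_jw$ has a critical point. By Sard's theorem, for almost every $c$ all the numbers $h\nu-c$ are regular values of the restrictions of these functions to the members of $\SY$. This gives (i).
\end{proof}

\section{Jiggling}\label{sec:jiggling}

\subsection{Jiggling in Euclidean space}

Let $\SR\subset J^r(\R^m,\R^n)$ be open. We first solve $\SR$ away from the walls, with a margin that does not deteriorate as one approaches them.

\begin{proposition}\label{prop:color}
Let $\SJ$ be a compact multijet and $G_0\subset\SJ\cap\SR$ a compact set. Assume that either
\begin{itemize}
\item[(A)] $\SR$ is jointly ample, or
\item[(D)] $\SR$ is fiberwise dense in an open set $U\supset\SJ$.
\end{itemize}
Let $K$ be a compact subset of an open set $O\subset\R^m$, let $\SY$ be a finite family of submanifolds, and let $\delta>0$. Then there are a ridge sum $u$ supported in $O$, regular off a compact set $W$ as in Lemma \ref{lem:corr}(i), and a compact set $G\subset\SR$, such that $|j^{r-1}u|<\delta$ and
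\begin{itemize}
\item $(G_0)_x+j^ru(x)\subset G$ for all $x\notin W$,
\item $\SJ_x+j^ru(x)\subset G$ for all $x\in K\setminus W$.
\end{itemize}
In case (D), $u$ is elementary and its virtual jets have norm less than $\delta$.
\end{proposition}
\begin{proof}
We may assume that $K\neq\emptyset$. In case (D), shrink $\delta$ so that $U$ contains the $\delta$-neighborhood of $\SJ$, and put $\rho=2^{-m}\delta/10$.

\pfstep{Choosing the schemes} For $c=1,\dots,2^m$ we define a finite collection of balls with schemes, a finite set $\Sigma_c\subset F$ containing $0$, and a compact set $G_c\subset\SR$. We start from $\Sigma_0=\{0\}$ and $G_0$. At step $c$, consider the compact multijets
\[A=\SJ+\Sigma_{c-1},\qquad A'=A\cap G_{c-1}.\]
For each $x\in K$ choose a scheme $\bS^x$ resolving $A_x$. In case (D) we take it elementary of size less than $\rho$. Lemma \ref{lem:dense} allows this: inductively, the elements of $\Sigma_{c-1}$ have norm at most $(c-1)\rho$, so $A\subset U$. By \eqref{eq:usc} there is a closed ball $N_x$ around $x$ such that the compact set
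\[G^x=\big(A|_{N_x}+[\bS^x]\big)\cup\big(A'|_{N_x}+[\bS^x]_0\big)\]
lies in $\SR$. Keep finitely many $x$ such that the interiors of the $N_x$ cover $K$, and set
\[G_c=G_{c-1}\cup\bigcup_xG^x,\qquad\Sigma_c=\Sigma_{c-1}+\bigcup_x[\bS^x]_0.\]

\pfstep{Choosing the grid} For $\eta>0$ and $z\in\Z^m$ let
\[C_z=\eta\big(z+[0,1]^m\big),\qquad B_z=\eta\big(z+(-\tfrac12,\tfrac32)^m\big).\]
We only consider those $z$ for which $C_z$ meets $K$. The color of $z$ is its class modulo $2$, and we number the colors from $1$ to $2^m$. Distinct cubes $B_z$ of one color are disjoint. Take $\eta$ so small that each $B_z$ lies in $O$ and, for every $c$, in a ball from step $c$. If $z$ has color $c$, let $\bS_z$ be the scheme of such a ball from step $c$.

Let $\sigma_0\in\SJ_x$. For each color $c$, take any $v_c\in[\bS_z]_0$ if $x$ lies in a cube $B_z$ of that color, and $v_c=0$ otherwise. Put $\sigma_c=\sigma_{c-1}+v_c$. Then $\sigma_c\in\SJ+\Sigma_c$. By the definition of $G_c$, we have $\sigma_c\in G_c$ if $\sigma_{c-1}\in G_{c-1}$, and also if $v_c\in[\bS_z]$. Therefore
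\begin{equation}\label{eq:formal}
\sigma_{2^m}\in G_{2^m}\quad\text{if $\sigma_0\in G_0$, or if $v_c\in[\bS_z]$ for some color $c$.}
\end{equation}

\pfstep{Corrugating} Choose $0<\delta'<2^{-m-1}\delta$ such that the closed $2^m\delta'$-neighborhood $G$ of $G_{2^m}$ lies in $\SR$. Apply Lemma \ref{lem:corr} to $\bS_z$, $C_z\subset B_z$, $\SY$ and $\delta'$. Let $u$ be the sum of the resulting ridge sums, and $W$ the union of the resulting compact sets. Each point lies in at most $2^m$ cubes $B_z$, and each point of $K$ lies in some $C_z$. So the two inclusions follow from \eqref{eq:formal} and Lemma \ref{lem:corr}(ii). The latter also gives $|j^{r-1}u|\le2^m\delta'$ off $W$, hence everywhere. In case (D), the virtual jets have norm at most $2^m(5\rho+\delta')<\delta$.
\end{proof}

We now bring the virtual jets into $\SR$ as well.

\begin{proposition}\label{prop:local}
Let $\SR$ be fiberwise dense in $U$, and let $\SJ\subset U$ be a compact multijet. Let $K$ be a compact subset of an open set $O\subset\R^m$, and let $\delta>0$. Then there is an elementary ridge sum $u$ supported in $O$, with virtual jets of norm less than $\delta$, such that
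\[\SJ_x+\VJ_x(u)\subset\SR\quad\text{for all }x\in K.\]
\end{proposition}
\begin{proof}
Suppose $K$ is covered by a finite family $\SY$ of submanifolds of dimension at most $k$. This is always so for $k=m$. We use induction on $k$, for all $\SJ$ and $\delta$ at once. If $k=-1$, then $K$ is empty and we take $u=0$.

Let $k\geq0$, and shrink $\delta$ so that $U$ contains the $\delta$-neighborhood of $\SJ$. Proposition \ref{prop:color}, with $G_0=\emptyset$ and $\delta/2$, gives $u'$, $W$ and $G$. By transversality, $K'=K\cap W$ is covered by finitely many submanifolds of dimension at most $k-1$. The compact multijet
\[\SJ'=\big(\SJ+\VJ(u')\big)|_{K'}\]
lies in $U$. Choose $0<\delta''<\delta/2$ such that $\SR$ contains the $\delta''$-neighborhood of $G$. The induction hypothesis, applied to $\SJ'$, $K'$ and $\delta''$, gives a ridge sum $u''$. Put $u=u'+u''$.

For $x\in K'$ we have $\SJ_x+\VJ_x(u)=\SJ'_x+\VJ_x(u'')\subset\SR$. At $x\in K\setminus W$ the sum $u'$ is regular, so $\SJ_x+\VJ_x(u')\subset G$. Adding $\VJ_x(u'')$ moves these jets by less than $\delta''$, so they stay in $\SR$.
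\end{proof}

\subsection{Jiggling over manifolds}

\begin{proof}[Proof of Theorem \ref{th:main}]
We work in $V$. Choose a closed neighborhood $A_0$ of $Q$ over which $s$ is a solution. Cover $M\setminus\inte A_0$ by compact sets $K_l\subset O_l$, $l\geq1$, where the $O_l$ are open and locally finite. We ask that each $\overline{O}_l$ be compact, disjoint from $Q$, and contained in a chart $\R^m$ over which $V$ is trivialized. If $V$ is trivial, we use one global trivialization. Put $A_l=A_0\cup K_1\cup\dots\cup K_l$.

Since $J(s)$ is a multijet, there is a continuous $\delta:M\to\R_+$ such that $\sigma+v\in U$ and $d(\sigma,\sigma+v)<\epsilon(x)$ whenever $\sigma\in J_x(s)$ and $v\in J^r(V)_x$ has norm at most $\delta(x)$.

\pfstep{The induction} Put $\SJ^0=J(s)$. We construct ridge sums $u^l$ supported in $O_l$, with virtual jets of norm less than $2^{-l}\delta$, such that
\[\SJ^l=\SJ^{l-1}+\VJ(u^l)\quad\text{lies in $\SR$ over }A_l.\]
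We have $\SJ^{l-1}\subset U$. So Proposition \ref{prop:local}, applied to $\SJ^{l-1}|_{K_l}$, achieves the inclusion over $K_l$, with virtual jets as small as we like. Over $A_{l-1}\cap\overline{O}_l$ the set $\SJ^{l-1}$ is a compact subset of $\SR$. Hence the inclusion holds over $A_{l-1}$ too, if the virtual jets are small enough.

\pfstep{General position} By \eqref{eq:usc}, our requirements on $u^l$ say that $\VJ(u^l)$ lies in a certain open set. Before passing to step $l+1$ we may therefore perturb $u^l$ as in Lemma \ref{lem:stable}. First we add small positive constants to the functions $b_i\geq0$ in $a_i=\pm b_ie_{j(i)}$. Then the $a_i$ vanish nowhere.

Next, let $\SY$ be a countable family of submanifolds, including $M$, fixed at the start. We treat the functions $f$ of $u^l$ one at a time. From $f$ we subtract a small constant that is a regular value of $f$ on every manifold $Y\cap\{f_i=0\text{ for }i\in I\}$. Here $Y\in\SY$, and $I$ is any finite set of functions treated before, at this or an earlier step. Such constants exist by Sard's theorem. As a result,
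\begin{equation}\label{eq:genpos}
\text{for $x\in Y\in\SY$, the $df_i$ with $f_i(x)=0$ are linearly independent on $T_xY$.}
\end{equation}

The locally finite sum $s'=s+\sum_lu^l$ has the form \eqref{eq:form} and equals $s$ near $Q$. By \eqref{eq:sum} it is a solution, and $d_{C^r}(s,s')<\epsilon$.

\pfstep{Claim (a)} Cover $M$ by countably many charts as in Definition \ref{def:PS}, and put their coordinate subspaces in $\SY$. Take a point in one of these charts. By \eqref{eq:genpos}, the coordinates and the $f_i$ that vanish there are together part of a new chart. In it, $s'$ is smooth on the closed orthants.

\pfstep{Claim (b)} Put the open simplices of $T$ in $\SY$ and apply Lemma \ref{lem:triang} below.

\pfstep{Claim (c)} Near a given point, use the $f_i$ that vanish there as coordinates $x_1,\dots,x_k$. After subtracting a smooth section, $s'$ becomes $\sum_{i\le k}(x_i)_+^ra_i$. If $V$ is trivial or $n=1$, then $a_i=\pm b_ie_{j(i)}$ with $b_i>0$, in a single local frame. Replacing $x_i$ by $b_i^{1/r}x_i$ gives the model.

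If $n\geq m$, we arrange inductively that the $a_i$ with $f_i(x)=0$ are linearly independent at each $x$. Once a new wall $\{f=0\}$ is fixed, add a small constant vector $v$ to its coefficient $a$. For a finite set $I$ of earlier walls, we must avoid the vectors
\[v=-a(x)+\sum_{i\in I}t_ia_i(x),\qquad t_i\in\R,\quad f(x)=0,\quad f_i(x)=0\ (i\in I).\]
They form the smooth image of a manifold of dimension $m-1<n$, so almost every $v$ works. Extending $a_1,\dots,a_k$ to a local frame now gives the model $\sum_{i\le k}(x_i)^r_+e_i$.
\end{proof}

\subsection{Triangulating the walls}

We use two theorems of Whitehead \cite[\S\S8--9]{Mu}. A map that is smooth on the simplices of a finite complex is $C^1$-approximated by its linearizations on suitable subdivisions, which can be taken arbitrarily fine. A sufficiently close $C^1$-approximation of a piecewise smooth embedding is again such an embedding.

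\begin{lemma}\label{lem:triang}
Let $T:|K|\to M$ be a smooth triangulation. Let $f_i$ be smooth functions, each a negative constant outside a compact set, with these compact sets locally finite. Assume \eqref{eq:genpos} for the open simplices of $T$. Then there are a subdivision $K'$ of $K$ and a homeomorphism $H$ of $|K|$ such that
\begin{itemize}
\item $H$ preserves each simplex of $K$ and is arbitrarily $C^1$-close to the identity, and
\item $T\circ H:|K'|\to M$ is a smooth triangulation, on each simplex of which every $f_i$ is non-negative or non-positive.
\end{itemize}
\end{lemma}
\begin{proof}
Identify $M$ with $|K|$. By a vector field we mean a continuous one that is smooth on each simplex and tangent to it.

Let $x$ be an interior point of a simplex $\Delta$, and let $I=\{i\mid f_i(x)=0\}$. Choose constant vectors $Y_i$, $i\in I$, parallel to $\Delta$, such that the matrix $(df_j(Y_i))_{i,j\in I}$ is invertible at $x$. Near $x$ the $Y_i$ are tangent to all simplices, so the matrix is continuous, and smooth on each simplex. Inverting it gives vector fields $X_i$ near $x$ with $df_j(X_i)=\delta_{ij}$ for $i,j\in I$. Put $X_i=0$ for $i\notin I$, and shrink the neighborhood so that it misses the other walls. A partition of unity now gives a locally finite family of compactly supported vector fields $X_i$ such that, for each $j$,
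\[df_j(X_i)=\delta_{ij}\quad\text{for all $i$, on a neighborhood of }\{f_j=0\}.\]

Let $g_i$ be a piecewise linear function that is $C^1$-close to $f_i$, and equal to it outside a compact set. Let $K'$ be a subdivision on whose simplices each $g_i$ is affine and does not change sign. Define $H(x)$ as the image of $x$ under the time one flow of $\sum_ic_iX_i$, with the constants $c_i=g_i(x)-f_i(x)$.

The map $H$ is smooth on the simplices of $K'$. If the $g_i$ are close enough to the $f_i$, it is $C^1$-close to the identity, hence an embedding. It maps each simplex of $K$ to itself, preserving faces, so it is onto. Near $\{f_j=0\}$ we have $f_j\circ H=f_j+(g_j-f_j)=g_j$. Elsewhere both $f_j\circ H$ and $g_j$ have the sign of $f_j$. So $f_j\circ H$ and $g_j$ have the same sign everywhere.
\end{proof}

\subsection{Jointly ample relations}

\begin{proof}[Proof of Theorem \ref{th:ample}]
Work in a vector bundle neighborhood of $s$, with $K_l$, $O_l$ and $A_l$ as in the proof of Theorem \ref{th:main}. Starting from $s_0=s$, we construct piecewise smooth sections $s_l$ that are solutions over $A_l$.

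The section $s_{l-1}$ is a solution over a closed neighborhood $A^+$ of $A_{l-1}$. Let $K\subset O_l$ be a compact neighborhood of $K_l$. Apply Proposition \ref{prop:color} with $O=O_l$, $\SJ=J(s_{l-1})|_{\overline O_l}$ and $G_0=\SJ|_{A^+}$, and put $s_l=s_{l-1}+u$. Let $x\in A_l\cap O_l$. Each element of $J_x(s_l)$ is a limit of jets $j^rs_{l-1}(y)+j^ru(y)$, where $y\in(A^+\cup K)\setminus W$ and $s_{l-1}$ is smooth near $y$. So it lies in the compact set $G\subset\SR$. Near the points outside $O_l$ nothing has changed. Hence $s_l$ is a solution over $A_l$.

The sequence $s_l$ is locally eventually constant, and its limit $s'$ is a solution. We get $d_{C^{r-1}}(s,s')<\epsilon$ by taking $\delta$ small enough at each step.

\pfstep{First order} Suppose $r=1$ and $s$ is smooth on the simplices of $T$. The only properties of the corrugations used above are their support and the estimate in Lemma \ref{lem:corr}(ii), off a closed nowhere dense set. In the proof of that lemma, replace $\tau$ and $w$ by their linearizations $\tau'$ and $w'$ on a fine subdivision of a finite subcomplex of $T$ containing $B$. Then $d\tau'$ is as close to $\tau$ as we like. The function $w'$ takes values in $[0,1]$, equals $1$ on $C$, and is supported in $B$.

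Put $u=h\gamma(\tau'/h,w')$. The level sets $\{\tau'/h-\theta_jw'\in\Z\}$ cut the simplices into convex polytopes. On each of them $u$ is smooth, with $u=O(h)$ and $du=d\tau'\otimes\partial_t\gamma+O(h)$. So the estimate holds off their boundaries. With these corrugations each simplex of $T$ is cut finitely often, and $s'$ is smooth on the simplices of a subdivision.
\end{proof}

\begin{remark}
If $r=1$ and $\SR$ is fiberwise dense, this proof can be run with the small schemes of case (D). Then $s'$ is $C^1$-close to $s$. This recovers the theorem of \cite{FPT} in its original form, with an unperturbed subdivision.
\end{remark}

\section{Jiggling as an h-principle}\label{sec:whe}

Let $P$ be a manifold. The relation $\SR$ induces an open relation on the sections of $E\times P\to M\times P$: a jet belongs to it if its restriction to the slice $M\times\{t\}$ lies in $\SR$. Restriction is an affine surjection on each fiber, so fiberwise density is inherited. Joint ampleness is inherited too, by pulling the covectors $\tau_l$ back to $M\times P$. We speak of solutions of $\SR$ over $M\times P$.

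Use barycentric coordinates $t_0,\dots,t_k$ on $\Delta^k$. Let $p_i$ be the projection from the $i$th vertex onto the opposite face. It sets $t_i$ to zero and rescales the other coordinates. These projections commute wherever their composites are defined.

\begin{definition}
A $k$-simplex of $\Sol^{\rm ps}_\bullet(\SR)$ is a continuous map $\sigma:\Delta^k\to\Gamma^0(E)$ such that
\begin{itemize}
\item for each open face $P$ of $\Delta^k$, including the interior, $\sigma$ defines a piecewise smooth solution over $M\times P$, and
\item if $k\geq1$, there is $c>0$ with $\sigma=\sigma\circ p_i$ on $\{t_i<c\}$ for all $i$.
\end{itemize}
Asking for ridged solutions defines $\Sol^{\rm rid}_\bullet(\SR)$.
\end{definition}

Both are closed under taking faces, so they are semi-simplicial subsets of $\Sing(\Gamma^0(E))$. Weak equivalences refer to the semi-simplicial realization $\|\cdot\|$. Recall that the evaluation map $\mathrm{ev}:\|\Sing(Z)\|\to Z$ is a weak homotopy equivalence for every space $Z$. This model differs from the simplicial set in \cite{FPT}. The collars let us glue faces without losing $C^{r-1}$ regularity.

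\begin{proof}[Proof of Theorem \ref{th:whe}]
Write $X$ for the semi-simplicial set in question, $Z=\Gamma^0(E)$, and $\iota:X\to\Sing(Z)$ for the inclusion.

\pfstep{Filling a simplex} Let $\sigma:\Delta^k\to Z$ have all its proper faces in $X$. We claim that it is homotopic, relative to $\partial\Delta^k$, to a simplex of $X$.

Let $N_c=\{\min_it_i\leq c\}$; for $k=0$ this is empty when $c<1$. For small $c$, define $\tilde\sigma:N_c\to Z$ as $\sigma\circ p_i$ on $\{t_i\leq c\}$. This is consistent, because the collars of the faces give $\sigma p_i=\sigma p_jp_i=\sigma p_j$ on overlaps. The $p_i$ are submersions. So over $M\times\{0<\min_it_i<c\}$, the map $\tilde\sigma$ defines a solution of the required kind. The set $N_c$ deformation retracts to $\partial\Delta^k$, where $\tilde\sigma=\sigma$. By homotopy extension we may therefore assume that $\sigma=\tilde\sigma$ on $N_c$.

Choose a vector bundle neighborhood $V$ of $\sigma$ over $M\times\inte\Delta^k$. Let $\chi(t)$ be smooth, equal to $1$ near $N_{c/2}$, and supported in $\{\min_it_i<c\}$. Then $\chi\sigma$ is a ridged, respectively piecewise smooth, section of $V$. It is a solution over $Q=M\times(N_{c/2}\cap\inte\Delta^k)$. Theorem \ref{th:main}(a), respectively Theorem \ref{th:ample}, applied to the bundle $V$, gives a solution that equals $\sigma$ on $Q$. Together with $\sigma|_{\partial\Delta^k}$ it defines a simplex of $X$. Linear interpolation in $V$ gives the homotopy.

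\pfstep{Conclusion} By induction on the skeleta we build a semi-simplicial retraction $g:\Sing(Z)\to X$, together with a homotopy from $\mathrm{ev}$ to $\mathrm{ev}\circ\|\iota g\|$ relative to $\|X\|$. Given a simplex not in $X$, extend over it the homotopy already defined on its boundary. At the end of this homotopy all its faces are in $X$, and the claim provides its image under $g$.

Since $g\iota=\mathrm{id}$, the map $\|\iota\|$ is injective on $\pi_0$ and on all homotopy groups. Since $\mathrm{ev}$ is a weak equivalence, so is $\|\iota g\|$. Hence $\|\iota\|$ is surjective on them as well.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The depth of the singularities}

\begin{proof}[Proof of Theorem \ref{th:sharp}(1)]
Take
\[\SR=\{10\,\partial_i^ru\notin\Z\text{ for all }i\},\qquad s(x)=\sum_i\frac{x_i^{r+1}}{(r+1)!}.\]
Let $s'$ be a ridged solution with $d_{C^r}(s,s')<1/10$, and suppose that all points have depth less than $m$. The label of a jet in $\SR$ is $(\lfloor10\,\partial_i^ru\rfloor)_i\in\Z^m$; it is locally constant on $\SR$. Let $L(x)$ be the set of labels of $J_x(s')$. Since $\partial_i^rs=x_i$, the points $x$ for which $L(x)$ contains a given label lie in a cube of side $3/10$.

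Let $k(x)$ be the least $k$ for which some chart centered at $x$ has $L$ equal to a fixed singleton on each open orthant of its first $k$ coordinates. It is at most the depth, so $k(x)<m$. In such a chart, $L(y)$ consists of the labels of the orthants adjacent to $y$. Hence $L(y)=L(x)$ if the first $k(x)$ coordinates of $y$ vanish, and $k(y)<k(x)$ otherwise. So $L$ is locally constant on each set $X_j=\{x\in[0,1]^m\mid k(x)=j\}$.

The level sets of $L$ thus partition $X_j$ into finitely many relatively open sets $D$. Enlarge each $D$ to
\[\big\{y\mid\operatorname{dist}(y,D)<\min\big(\tfrac1{10},\operatorname{dist}(y,X_j\setminus D)\big)\big\}.\]
For fixed $j$ these open sets are disjoint, and none meets two opposite faces of $[0,1]^m$. For $0\leq j<m$ they together cover $[0,1]^m$, with each point in at most $m$ of them. This contradicts Lebesgue's covering theorem \cite[Ch.~IV]{HW}, by which such a cover has a point in $m+1$ members.
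\end{proof}

\subsection{The density hypothesis}

\begin{proof}[Proof of Theorem \ref{th:sharp}(2)]
Theorem \ref{th:main} shows that (iii) implies (ii), and (ii) implies (i). Assume (i).

Let $Z$ be the set of jets that have a neighborhood in their fiber disjoint from $\SR$. It is semialgebraic, and $\SR$ is fiberwise dense in the complement of $\overline Z$. By Hardt's triviality theorem \cite[\S9.3]{BCR}, $J^{r-1}(\R^m,\R^n)$ has a finite semialgebraic partition such that, over each piece $Y$, the pair $(\pi^{-1}Y,Z\cap\pi^{-1}Y)$ is topologically a product. Since $Z$ is open in each fiber, $Z\cap\pi^{-1}Y$ is open in $\pi^{-1}Y$. This persists when we refine the partition to a Whitney stratification \cite[\S9.7]{BCR}.

A jet $\sigma=j^rs(x)$ determines the differential of $j^{r-1}s$ at $x$. Call $\sigma$ transverse if this differential is transverse to the stratum $Y$ through $\pi(\sigma)$. By Whitney's condition (a), the transverse jets form an open set.

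Suppose that $\sigma=j^rs(x)\in Z$ is transverse, with $s$ smooth. A transverse intersection persists under $C^0$-small perturbations, by a degree argument. So if $s'$ is piecewise smooth and $C^r$-close enough to $s$, the continuous map $j^{r-1}s'$ meets $Y$ at a point $x'$ close to $x$. Then $J_{x'}(s')$ lies in $\pi^{-1}Y$ and is close to $\sigma$, so it lies in $Z$. Thus $s'$ is not a solution, contrary to (i).

Hence no jet of $Z$ is transverse, and by openness no jet of $\overline Z$ is. By Thom's transversality theorem, the smooth maps all of whose $r$-jets are transverse are dense. Their jets avoid $\overline Z$, which proves (iii).
\end{proof}

\subsection{An ample relation without solutions}

\begin{proof}[Proof of Theorem \ref{th:sharp}(3)]
Let $\xi$ be the pullback of $TS^2$ to $M=S^2\times S^1$. Give $V=\xi\otimes\R^4$ the product metric and a connection $\nabla$. For a line $z\subset\xi_x$, define a quadratic form of signature $(4,4)$ on $V_x$ by
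\[q_z(y)=\sin^2(\pi/20)\,|y|^2-\operatorname{dist}(y,z\otimes\R^4)^2.\]
Let $U_z$ be the set of linear maps $A:T_xM\to V_x$ such that $A^*q_z$ is positive definite. Let $\SR\subset J^1(V)$ be the open relation $\nabla s\in\bigcup_zU_z$.

\pfstep{Connectedness and ampleness} The set $U_z$ deformation retracts to the connected space of linear injections $T_xM\to z\otimes\R^4$. For nearby lines the sets $U_z$ overlap. So $\SR$ meets each fiber in a non-empty connected set.

A principal subspace $P$ through $A\in U_z$ is given by fixing $A$ on a plane $H\subset T_xM$. It is parametrized by the image $y$ of a vector transverse to $H$. The set $U_z\cap P$ consists of those $y$ whose component $q_z$-orthogonal to $A(H)$ is $q_z$-positive. That component lies in a space of signature $(2,4)$. So $U_z\cap P$ is a connected open cone, invariant under $y\mapsto-y$, and its convex hull is $P$. Hence $\SR$ is ample.

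\pfstep{There is no solution} Let $s$ be a piecewise smooth solution, with pieces $(C_\alpha,s_\alpha)$ as in Section \ref{sec:prelim}. The difference $s_\alpha-s_\beta$ vanishes on $C_\alpha\cap C_\beta$. So any point of this set at which $\nabla s_\alpha-\nabla s_\beta$ is injective is isolated in it. There are countably many such points, and we fix a sphere $\Sigma=S^2\times\{t\}$ avoiding all of them.

For $x\in\Sigma$, let $\Lambda_x$ be the set of lines $z$ such that $(\nabla s_\alpha)_x^*q_z\geq0$ for some $\alpha$ with $x\in C_\alpha$. These sets are non-empty and their union is closed. Let $z,z'\in\Lambda_x$ come from $\alpha$ and $\beta$, possibly equal. There is a vector $v\neq0$ with $\nabla_vs_\alpha=\nabla_vs_\beta$. This common value is non-zero, because $\nabla s_\alpha$ is injective at $x$. It makes an angle of at most $\pi/20$ with both $z\otimes\R^4$ and $z'\otimes\R^4$. So the angle between $z$ and $z'$ is at most $\pi/10$.

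Thus each point of $\Sigma$ has a neighborhood with a continuous line field that makes, at each $y$, an angle less than $\pi/8$ with all of $\Lambda_y$. Two such fields make an angle less than $\pi/4$ with each other. Average the orthogonal projections onto them with a partition of unity. The average has distinct eigenvalues everywhere, so it defines a line field on $S^2$. This is impossible.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Ridgy Lagrangians}

Following \cite{AGEN}, a \textbf{ridgy Lagrangian} is a subset of a symplectic manifold that is locally symplectomorphic to a product of copies of $\{p=|q|\}\subset T^*\R$ with a zero section. By \cite[Theorem 1.5]{AGEN}, a compact Lagrangian can be deformed to a ridgy one that is transverse to a given Lagrangian distribution, and the deformation can be taken $C^0$-small. We can control the tangent planes as well.

\begin{corollary}\label{cor:lag}
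Let $L$ be a closed manifold, let $\gamma_1,\dots,\gamma_N$ be Lagrangian distributions defined near the zero section of $T^*L$, and let $\epsilon>0$. There is a function $\phi=u_0+\sum_i\pm(f_i)_+^2$ with $d_{C^2}(0,\phi)<\epsilon$ such that the graph of $d\phi$ is a ridgy Lagrangian, all of whose tangent planes are transverse to all the $\gamma_j$.
\end{corollary}
\begin{proof}
A fiber of $J^2(L,\R)$ is the space of Lagrangian planes, at a point of $T^*L$, that are transverse to the vertical. Those transverse to all the $\gamma_j$ form an open and dense subset. Apply Theorem \ref{th:main} to $s=0$ in the trivial line bundle. Its proof gives $a_i=\pm b_i$ with $b_i>0$, and we absorb $b_i$ into $f_i$.

Locally, and after translating by the differential of a smooth function, the graph of $d\phi$ is a product of corners $\{p=\pm2q_+\}$ with a zero section. Each corner is linearly symplectomorphic to $\{p=|q|\}$.
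\end{proof}

\subsection{Contact forms and metrics}

On a manifold of dimension $2k+1\geq3$, the form $\alpha\wedge(d\alpha)^k$ is a non-constant polynomial on each fiber of $J^1(T^*M\setminus0)$. By Theorem \ref{th:main}, every nowhere vanishing $1$-form is $C^1$-close to a ridged contact form. Since $n=m$ here, its germs can be taken from a finite list.

Likewise, for $m\geq2$ the scalar curvature is a non-constant affine function on each fiber of the space of $2$-jets of metrics. So every Riemannian metric is $C^2$-close to a ridged $C^1$ metric whose scalar curvature vanishes nowhere. By Lemma \ref{lem:criterion} and Theorem \ref{th:ample}, it is also $C^1$-close to a piecewise smooth $C^1$ metric with $|\mathrm{scal}|>c$, for any given continuous function $c$.

In these examples the sign is free to change across the walls. If it is prescribed, flexibility can fail.

\begin{proposition}\label{prop:contact}
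Let $M$ be a closed oriented $3$-manifold, and let $\SR^+\subset J^1(T^*M\setminus0)$ be the relation $\alpha\wedge d\alpha>0$. If two smooth solutions $\alpha_0,\alpha_1$ lie in the same component of $\Sol^{\rm ps}_\bullet(\SR^+)$, then their kernels are isotopic. In particular, for $M=S^3$ the inclusion into $\Sing(\Gamma^0(T^*M\setminus0))$ is not injective on $\pi_0$.
\end{proposition}
\begin{proof}
Concatenating edges gives a piecewise smooth solution $s$ over $M\times\R$ that equals $\alpha_0$ for $t\leq0$ and $\alpha_1$ for $t\geq1$. It is locally Lipschitz. Mollify it at scale $\lambda$ in finitely many charts covering $M\times[-1,2]$, and patch with a fixed partition of unity. The resulting smooth sections $s_\lambda$ converge uniformly to $s$. Up to an error tending to zero, their derivatives are convex combinations of derivatives of $s$ at nearby points.

So by \eqref{eq:usc}, as $\lambda\to0$ the $1$-jets of $s_\lambda$ accumulate only on the convex hulls of the sets $J_{(x,t)}(s)$. These hulls lie in the relation, because $\SR^+$ meets each fiber in a convex set. Hence for small $\lambda$, $s_\lambda$ is a smooth path of contact forms whose ends are $C^1$-close to $\alpha_0$ and $\alpha_1$. Gray's stability theorem \cite{Ge} gives the isotopy.

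On $S^3$, a full Lutz twist turns the standard contact structure into an overtwisted one in the same homotopy class of cooriented plane fields \cite{Ge}. By Bennequin's theorem \cite{Be} the standard structure is not overtwisted, so the two are not isotopic.
\end{proof}

\end{document}
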